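\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}

\title{Maximal matroids in dimensions four and five}
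\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Graver conjectured in 1991 that, for every $d$, there is a unique maximal
abstract $d$-rigidity matroid on the edges of $K_n$. This was known for
$d\leq 3$. We prove it for $d=4$ and $d=5$. More strongly, we show that there
is a unique maximal $K_{d+2}$-matroid in these dimensions, and we give a
combinatorial formula for its rank function.
\end{abstract}

\section{Introduction}

Bulavka and Tancer~\cite{BT26} recently refuted two conjectures of Jackson and
Tanigawa~\cite{JT24} on maximal matroids. Their method is to write down a
matroid with prescribed circuits as an intersection of simpler matroids, and to
derive the matroid axioms from a compatibility condition.

In this article we obtain a positive result, for a matroid that can also be
written as an intersection. We
settle the first two open cases of Graver's conjecture on maximal abstract
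rigidity matroids.

\paragraph{Matroids in which cliques are circuits.}
Let $d\geq 1$ and $n\geq d+2$, and let $E$ be the edge set of the complete
graph $K_n$ on $[n]$. We regard a matroid as the family of its independent
sets, so matroids on $E$ can be compared by inclusion and can be intersected. A
matroid on $E$ is a \emph{$K_{d+2}$-matroid} if all copies of $K_{d+2}$ are
circuits in it.

A possibly empty sequence $(X_1,\dots,X_k)$ of edge sets of copies of $K_{d+2}$
is \emph{proper} if each $X_i$ has an edge lying in no earlier term. For
$F\subseteq E$ put
\[
  \val_{K_{d+2}}(F)=\min\{|F\cup X_1\cup\dots\cup X_k|-k\colon
  (X_1,\dots,X_k)\text{ is proper}\}.
\]

\begin{lemma}[{\cite[Lemma~3.3]{CJT2}}]
\label{l:val}
  Every $K_{d+2}$-matroid $M$ on $E$ satisfies
  $\rk_M(F)\leq\val_{K_{d+2}}(F)$ for all $F\subseteq E$.
\end{lemma}

\paragraph{Maximal abstract rigidity matroids.}
An \emph{abstract $d$-rigidity matroid} is a $K_{d+2}$-matroid of rank
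$dn-\binom{d+1}{2}$. This form of the definition is due to
Nguyen~\cite{Ngu10}, who proved it equivalent to the original one of
Graver~\cite{Gra91}. Examples are the generic rigidity matroid $\cR^d_n$ and
the generic cofactor matroid $\cC^d_n$; see~\cite{Whi96}.

\begin{conjecture}[\cite{Gra91}]
\label{c:graver}
  For all $d\geq 1$ and $n\geq d+2$, there is a unique maximal abstract
  $d$-rigidity matroid on the edges of $K_n$.
\end{conjecture}

Graver also predicted that this matroid is $\cR^d_n$, and he proved both
statements for $d\leq 2$. The prediction fails for $d\geq 4$, as shown by
Thurston (see~\cite[p.~150]{GSS93}) and Whiteley~\cite{Whi96}: the graph
$K_{d+2,d+2}$ is a circuit of $\cR^d_n$, while it is independent in $\cC^d_n$.
Whiteley proposed $\cC^d_n$ as the candidate instead. Clinch, Jackson and
Tanigawa~\cite{CJT1,CJT2} confirmed this for $d=3$, even within the larger
class of $K_5$-matroids, and they conjectured unique maximality among
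$K_{d+2}$-matroids in every dimension; see also~\cite[Section~2.3]{JT25}.

To our knowledge, Conjecture~\ref{c:graver} has been open for every $d\geq 4$.
Jackson and Tanigawa~\cite{JT25} verified it for $n\leq d+6$. It would follow
from a general claim in~\cite{SV19}, but Pap found a counterexample to that
claim; see~\cite[Section~1.2]{JT24}. We prove the conjecture for $d=4,5$ and
all $n$, in the stronger form:

\begin{theorem}
\label{t:main}
  Let $1\leq d\leq 5$ and $n\geq d+2$. Then there is a unique maximal
  $K_{d+2}$-matroid $\cM^d_n$ on the edges of $K_n$. Its rank function is
  $\val_{K_{d+2}}$ and its rank is $dn-\binom{d+1}{2}$. In particular,
  $\cM^d_n$ is the unique maximal abstract $d$-rigidity matroid.
\end{theorem}

We do not settle the case $d\geq 6$. We also do not decide whether
$\cM^d_n=\cC^d_n$ for $d=4,5$. The proof never uses the cofactor matroid, and
for $d=3$ it gives a new short proof of uniqueness.

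\paragraph{A formula for the rank.}
By a \emph{family} we mean a possibly empty set $\cA$ of subsets of $[n]$, each
of size at least $d+2$. We write $K(A)$ for the edge set of the complete graph
on $A$, and we set $V(\cA)=\bigcup_{A\in\cA}A$ and
$E(\cA)=\bigcup_{A\in\cA}K(A)$. Let $\deg_\cA(i)$ be the number of members of
$\cA$ containing the vertex $i$. A vertex is \emph{shared} if its degree is at
least $2$. We denote by $h(\cA)$ the number of shared vertices, and we put
\[
  \ell(\cA)=\sum_{i\in V(\cA)}(\deg_\cA(i)-1)=\sum_{A\in\cA}|A|-|V(\cA)|.
\]
We call $\cA$ \emph{sparse} if every $\cB\subseteq\cA$ with $|\cB|\geq 2$
satisfies
\begin{equation}
\label{e:sparse}
  (d+1)\,\ell(\cB)+h(\cB)<d(d+1)(|\cB|-1).
\end{equation}

\begin{theorem}
\label{t:formula}
  Let $1\leq d\leq 5$ and $n\geq d+2$. The rank of $F\subseteq E$ in $\cM^d_n$
  equals
  \[
    \min\Big\{|F\cup E(\cA)|-\sum_{A\in\cA}\binom{|A|-d}{2}\colon
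    \cA\text{ is a sparse family}\Big\}.
  \]
\end{theorem}

Formulas of this kind go back to conjectures of Dress on $\cR^3_n$. Their
counterparts for $\cC^3_n$ are proved in~\cite{CJT2}, and the corresponding
upper bound for $\cR^3_n$ is proved in~\cite{JJV26}.

\paragraph{The construction.}
In~\cite{BT26} the cofactor matroid is intersected with a matroid whose only
non-spanning circuits are the copies of one complete bipartite graph. This
forces new circuits on a linear matroid. Later modifications of the linear
abstract rigidity matroids create circuit-hyperplanes~\cite{DV26} or relax
them~\cite{Tyo26}.

Here we have to remove from $\cR^d_n$, all at once, the dependencies that are
not caused by cliques. We intersect uniform matroids, one for each family of cliques,
and we use $\cR^d_n$ only to choose their ranks and to verify compatibility.
The main step is Proposition~\ref{p:common}. It says that a stress generated by
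the cliques of each of two sparse families is generated by the pairwise
intersections of these cliques.

\paragraph{Outline.}
Section~\ref{s:stresses} collects the facts on stresses and sparse families
that we need. Section~\ref{s:intersect} gives a condition under which an
intersection of uniform matroids is a matroid, and defines $\cM^d_n$. In
Section~\ref{s:proof} we verify the condition and prove
Theorems~\ref{t:main} and~\ref{t:formula}. Section~\ref{s:questions} lists
open questions. A lemma on two projections is proved in the appendix.

\section{Properties of stresses and sparse families}
\label{s:stresses}

Throughout we write $D=d+1$. Note that~\eqref{e:sparse} implies
\begin{equation}
\label{e:weak}
  \ell(\cB)<d(|\cB|-1).
\end{equation}
For $|\cB|=2$ this says that the two members have at most $d-1$ common
vertices.

\paragraph{Dependencies and stresses.}
Let $p_{i,k}$, for $i\in[n]$ and $k\in[D]$, be indeterminates, and let $\F$ be
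the algebraic closure of the field they generate over $\Q$. We put
$p_i=(p_{i,k})_k\in\F^D$ and $p^k=(p_{i,k})_i\in\F^n$. The coordinates of
$u\in\F^n$ are denoted by $u(i)$. For $A\subseteq[n]$ and $k\in[D]$ let
\begin{align*}
  U(A)&=\{u\in\F^n\colon \supp u\subseteq A,\ u\cdot p^l=0
        \text{ for all }l\in[D]\},\\
  U^k(A)&=\{u\in\F^n\colon \supp u\subseteq A,\ u\cdot p^l=0
        \text{ for all }l\in[D]\setminus\{k\}\}.
\end{align*}
If $|A|\geq D$, these spaces have dimensions $|A|-D$ and $|A|-d$. A nonzero
vector of $U([n])$ has at least $d+2$ nonzero coordinates.

Let $S(A)$ be the space of symmetric $n\times n$ matrices whose columns lie in
$U(A)$. It is spanned by the matrices $uu^T$ with $u\in U(A)$. Its dimension
$s(A)$ is $0$ if $|A|\leq d+1$, and otherwise
\begin{equation}
\label{e:s}
  s(A)=\binom{|A|-d}{2}=\binom{|A|}{2}-d|A|+\binom{D}{2}.
\end{equation}
For a family $\cA$ we set $S(\cA)=\sum_{A\in\cA}S(A)$.

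The elements of $S([n])$ are called \emph{stresses}. No column of a stress has
exactly one nonzero entry. Hence a stress is determined by its off-diagonal
entries, and we may view it as a vector in $\F^E$. For the same reason, a
stress supported on $K(A)$ belongs to $S(A)$. If $|A|=d+2$, then $S(A)$ is
spanned by one stress, whose support is exactly $K(A)$. It follows that the
union of the supports of the stresses in $S(\cA)$ is $E(\cA)$.

The stresses are the linear dependencies in a standard representation of
$\cR^d_n$, but we only use the definition above.

\paragraph{Differentiating a dependency.}
The partial derivative with respect to $p_{j,k}$ extends uniquely to a
derivation $\delta_{j,k}$ of $\F$. An element of $\F$ is \emph{constant} if all
these derivations vanish on it. A subspace of $\F^m$ is \emph{constant} if it
is defined by linear equations with constant coefficients. Such a subspace is
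preserved when $\delta_{j,k}$ is applied coordinatewise.

Differentiating a relation at a generic point is a familiar device in rigidity
theory; see, for instance, \cite{Con05}. We use it in the following form.

\begin{lemma}
\label{l:derive}
  Let $\emptyset\neq R\subseteq[D]$ and let $q_i\in\F^R$ be the restriction of
  $p_i$. Let $H\neq 0$ be a subspace of $\F^m$ and let
  $H_1,\dots,H_n\subseteq H$ be constant subspaces. Assume that some vectors
  $x_i\in H_i$ span $H$ and satisfy $\sum_i x_i\otimes q_i=0$. Then the map
  \[
    \varphi\colon\bigoplus_{i\in[n]}H_i\to H\otimes\F^R,\qquad
    (y_i)_i\mapsto\sum_i y_i\otimes q_i,
  \]
  is surjective, and $\sum_i\dim H_i>|R|\dim H$.
\end{lemma}

\begin{proof}
  For $j\in[n]$ and $k\in R$, applying $\delta_{j,k}$ to the relation gives
  $\sum_i(\delta_{j,k}x_i)\otimes q_i=-x_j\otimes e_k$, where $e_k$ is a
  standard basis vector. Since $\delta_{j,k}x_i\in H_i$, the image of $\varphi$
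  contains all the vectors $x_j\otimes e_k$, and they span $H\otimes\F^R$. The
  inequality follows because $(x_i)_i$ is a nonzero element of $\ker\varphi$.
\end{proof}

The next lemma is a version of Whiteley's theorem from scene
analysis~\cite{Whi89}. We include the short proof.

\begin{lemma}
\label{l:direct}
  Let $\cA$ be a family and $k\in[D]$. If the sum $\sum_{A\in\cA}U^k(A)$ is not
  direct, then there is $\cB\subseteq\cA$ with $|\cB|\geq 2$ such that
  \[
    \ell(\cB)>d(|\cB|-1)\qquad\text{and}\qquad
    \sum_{A\in\cB}U^k(A)=U^k(V(\cB)).
  \]
  In particular, if $\cA$ is sparse, then the sums $\sum_{A\in\cA}U^k(A)$ and
  $\sum_{A\in\cA}U(A)$ are direct.
\end{lemma}

\begin{proof}
  Let $\cB$ be a minimal subfamily for which the sum is not direct. Choose
  nonzero vectors $u_A\in U^k(A)$, $A\in\cB$, with sum $0$. By minimality, this
  is the only linear relation among them up to scaling. Hence the vectors
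  $x_i=(u_A(i))_{A\in\cB}$ span the hyperplane $H\subseteq\F^\cB$ of vectors
  with coordinate sum $0$. Let $H_i$ consist of the vectors of $H$ supported on
  the members containing $i$, so that $\sum_i\dim H_i=\ell(\cB)$.

  We apply Lemma~\ref{l:derive} with $R=[D]\setminus\{k\}$. It shows that
  $\ker\varphi$ has dimension $\ell(\cB)-d(|\cB|-1)>0$. This kernel is also the
  kernel of the summation map $\bigoplus_{A\in\cB}U^k(A)\to U^k(V(\cB))$. The
  image of that map therefore has dimension
  \[
    \sum_{A\in\cB}(|A|-d)-\ell(\cB)+d(|\cB|-1)=|V(\cB)|-d,
  \]
  so the map is onto. The last assertion follows from~\eqref{e:weak} and
  $U(A)\subseteq U^k(A)$.
\end{proof}

\paragraph{Decomposing a stress.}
Let $\Omega$ be a stress with column space $W$. The formula
$\langle w,\Omega y\rangle=w\cdot y$ defines a nondegenerate symmetric bilinear
form on $W$. For a linear operator $\pi$ on $W$, we write $\pi\Omega$ for the
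matrix obtained by applying $\pi$ to each column. Since
$y\cdot\pi\Omega x=\langle\pi\Omega x,\Omega y\rangle$, this matrix is
symmetric whenever $\pi$ is self-adjoint.

For a member $A$ of a family $\cA$, the \emph{boundary} $\partial_\cA A$ is the
set of vertices of $A$ which lie in another member of $\cA$.

\begin{lemma}
\label{l:decompose}
  Let $\cA$ be a family such that the sum $\sum_{A\in\cA}U(A)$ is direct. Let
  $\Omega=\sum_{A\in\cA}\Omega_A$ with $\Omega_A\in S(A)$, and let $W$ and
  $W_A$ be the column spaces of $\Omega$ and $\Omega_A$.
  \begin{enumerate}[(a)]
    \item $W$ is the orthogonal direct sum of the spaces $W_A$. The
      corresponding projections $\pi_A$ are self-adjoint, and
      $\pi_A\Omega=\Omega_A$.
    \item Let $A\in\cJ\subseteq\cA$, let $w$ belong to
      $W_\cJ:=\bigoplus_{A'\in\cJ}W_{A'}$, and let $i\notin\partial_\cJ A$.
      Then $(\pi_Aw)(i)$ equals $w(i)$ if $i\in A$, and it equals $0$
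      otherwise.
    \item For every $Z\subseteq[n]$ we have
      $\dim(S(\cA)\cap S(Z))=\sum_{A\in\cA}s(A\cap Z)$. In particular,
      $\dim S(\cA)=\sum_{A\in\cA}s(A)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix $A\in\cA$ and $y\in\F^n$. As the sum is direct, there is $y'\in\F^n$ such
  that $u\cdot y'=u\cdot y$ for $u\in U(A)$, and $u\cdot y'=0$ for
  $u\in U(A')$ whenever $A'\neq A$. Then $\Omega y'=\Omega_Ay$, and hence
  $W_A\subseteq W$. Moreover, $\langle w,\Omega_Ay\rangle=w\cdot y'=0$ for
  $w\in W_{A'}$ with $A'\neq A$. This gives (a).

  Part (b) holds because each $W_{A'}$ is supported on $A'$.

  For (c), part (a) shows that $\Omega=0$ forces all $\Omega_A$ to vanish. It
  also shows that $\Omega\in S(Z)$ forces $W_A\subseteq U(A\cap Z)$ for all
  $A$. Thus $S(\cA)\cap S(Z)=\bigoplus_{A\in\cA}S(A\cap Z)$.
\end{proof}

A stress which decomposes along two families carries two systems of
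projections. We compare them two at a time, using the following lemma. It
belongs to the classical theory of two subspaces (compare~\cite{Hal69}). Our
form may have isotropic vectors, so we give a proof in the appendix.

\begin{lemma}
\label{l:plane}
  Let $\pi$ and $\tau$ be self-adjoint projections on a finite-dimensional
  vector space over $\F$ with a nondegenerate symmetric bilinear form. If
  $\pi\tau\neq\tau\pi$, then the image of $\pi\tau-\tau\pi$ contains a
  two-dimensional subspace which is invariant under $\pi$ and $\tau$, and on
  which both of them have rank one.
\end{lemma}

\paragraph{Light members.}
For a member $A$ of a family $\cA$ we define the \emph{weight}
\[
  \wt_\cA(A)=\sum_{i\in\partial_\cA A}\Big(D-\frac{d}{\deg_\cA(i)}\Big).
\]
Deleting other members from $\cA$ does not increase the weight of $A$. A shared
vertex $i$ contributes $D(\deg_\cA(i)-1)+1$ to the total weight, and so
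\begin{equation}
\label{e:weights}
  \sum_{A\in\cA}\wt_\cA(A)=D\,\ell(\cA)+h(\cA).
\end{equation}
We say that $A$ is \emph{light} in $\cA$ if $\wt_\cA(A)<dD$. Every nonempty
sparse family has a light member, by~\eqref{e:sparse} and~\eqref{e:weights}.
Light members play the role of the cliques with few hinges in~\cite{CJT2}.

\begin{lemma}
\label{l:light}
  Let $d\leq 5$, let $\cA$ be a family in which any two members have at most
  $d-1$ common vertices, and let $A$ be light in $\cA$. Let $G$ be the graph on
  $A$ with edge set $K(A)\cap E(\cA\setminus\{A\})$.
  \begin{enumerate}[(a)]
    \item $|\partial_\cA A|\leq D+2$.
    \item The vertices of $A$ can be ordered so that each has at most $d$
      earlier neighbours in $G$.
    \item For every $Z\subseteq[n]$, at least $s(A\cap Z)$ edges of
      $K(A\cap Z)$ do not belong to $G$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each boundary vertex contributes at least $(d+2)/2$ to the weight of $A$.
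  Since $(d+4)(d+2)/2\geq d(d+1)$ for $d\leq 5$, there are at most $d+3$ such
  vertices. This is (a).

  If (b) fails, then $G$ has a subgraph of minimum degree at least $d+1$. This
  subgraph has at least $d+2$ vertices. Each of them lies in at least two
  members other than $A$, because a single member meets $A$ in at most $d-1$
  vertices. Hence $\wt_\cA(A)\geq(d+2)(2d+3)/3$. For $d\leq 5$ this is at least
  $d(d+1)$, a contradiction.

  For (c), restrict the order from (b) to $A\cap Z$. The $j$-th vertex has at
  least $j-1-d$ earlier non-neighbours, and we sum over $j\geq d+2$.
\end{proof}

\begin{lemma}
\label{l:sequence}
  Let $d\leq 5$ and let $\cA$ be sparse. Then
  $\val_{K_{d+2}}(F)\leq|F\cup E(\cA)|-\sum_{A\in\cA}s(A)$ for every
  $F\subseteq E$.
\end{lemma}

\begin{proof}
  It is enough to find a proper sequence of length $\sum_{A\in\cA}s(A)$ inside
  $E(\cA)$. We use induction on $|\cA|$, the empty family being trivial. Let
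  $A$ be light, and start with a sequence for $\cA\setminus\{A\}$.

  Order $A$ as $v_1,v_2,\dots$ according to Lemma~\ref{l:light}(b). For
  $j=d+2,\dots,|A|$ in turn, choose a $d$-element set
  $T_j\subseteq\{v_1,\dots,v_{j-1}\}$ containing all earlier neighbours of
  $v_j$ in $G$. Then append $K(T_j\cup\{v_i,v_j\})$ for each $i<j$ with
  $v_i\notin T_j$. The edge $v_iv_j$ lies in no earlier term, so the sequence
  stays proper. We have added $\sum_j(j-1-d)=s(A)$ terms.
\end{proof}

\section{Intersecting uniform matroids}
\label{s:intersect}

\paragraph{A compatibility condition.}
An intersection of matroids need not be a matroid. Bulavka and
Tancer~\cite[Section~3]{BT26} give a sufficient condition for their
intersection of two matroids. We need a counterpart for many matroids.

For a subspace $L\subseteq\F^E$, let $\supp L$ be the union of the supports of
its vectors, and let
\[
  \cU_L=\{F\subseteq E\colon|\supp L\setminus F|\geq\dim L\}.
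\]
This is the uniform matroid of corank $\dim L$ on $\supp L$, with the other
elements of $E$ added as coloops. Let $\cL$ be a finite set of subspaces of
$\F^E$ which contains $0$ and is closed under sums. For $F\subseteq E$ we put
\begin{equation}
\label{e:rho}
  \rho(F)=\min\{|F\cup\supp L|-\dim L\colon L\in\cL\}.
\end{equation}
We call $\cL$ \emph{compatible} if there is $\cL_0\subseteq\cL$ such that
\begin{itemize}
  \item[(C1)] for every $F\subseteq E$, some member of $\cL_0$ attains the
    minimum in~\eqref{e:rho}; and
  \item[(C2)] $L_1\cap L_2\in\cL$ for all $L_1,L_2\in\cL_0$.
\end{itemize}

\begin{lemma}
\label{l:intersection}
  If $\cL$ is compatible, then $N=\bigcap_{L\in\cL}\cU_L$ is a matroid with
  rank function $\rho$.
\end{lemma}

\begin{proof}
  The function $\rho$ is integer valued and nondecreasing, and
  $0\leq\rho(F)\leq|F|$. Given $F_1,F_2\subseteq E$, choose minimizers
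  $L_1,L_2\in\cL_0$ and put $G_j=F_j\cup\supp L_j$. Then
  \[
    \rho(F_1)+\rho(F_2)=\big(|G_1\cup G_2|-\dim(L_1+L_2)\big)
    +\big(|G_1\cap G_2|-\dim(L_1\cap L_2)\big).
  \]
  Both $L_1+L_2$ and $L_1\cap L_2$ belong to $\cL$, and their supports lie in
  $G_1\cup G_2$ and $G_1\cap G_2$, respectively. Hence the right-hand side is
  at least $\rho(F_1\cup F_2)+\rho(F_1\cap F_2)$, and $\rho$ is the rank
  function of a matroid. Finally, $\rho(F)=|F|$ holds exactly when $F\in\cU_L$
  for all $L\in\cL$.
\end{proof}

\paragraph{The intersection given by cliques.}
From now on, $\cL$ is the set of the spaces $S(\cA)$, where $\cA$ runs over all
families. It contains $0$, it is closed under sums, and
$\supp S(\cA)=E(\cA)$. We define
\[
  \cM^d_n=\bigcap_{\cA}\cU_{S(\cA)}.
\]
The following two propositions say that, for $d\leq 5$, the spaces $S(\cA)$
with $\cA$ sparse satisfy (C1) and (C2).

\begin{proposition}
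\label{p:optimal}
  Let $d\leq 5$ and $F\subseteq E$. Then the minimum of
  $|F\cup E(\cA)|-\dim S(\cA)$ over all families $\cA$ is attained by a sparse
  family.
\end{proposition}

\begin{proposition}
\label{p:common}
  Let $d\leq 5$ and let $\cA$ and $\cB$ be sparse families. Then
  \[
    S(\cA)\cap S(\cB)=\sum_{A\in\cA,\,B\in\cB}S(A\cap B).
  \]
\end{proposition}

The right-hand side belongs to $\cL$, since the terms with $|A\cap B|\leq d+1$
vanish.

\section{The unique maximal matroid}
\label{s:proof}

\begin{proof}[Proof of Proposition~\ref{p:optimal}]
  Let $\cA$ be a minimizer with as few members as possible. We show that $\cA$
  is sparse.

  Let $\cB\subseteq\cA$ with $|\cB|\geq 2$, and let $Z=V(\cB)$. If we replace
  the members of $\cB$ by the single set $Z$, we obtain a smaller family with
  edge set $E(\cA)\cup K(Z)$ and stress space $S(\cA)+S(Z)$. It is not a
  minimizer, and therefore
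  \begin{equation}
  \label{e:merge}
    |K(Z)\setminus E(\cA)|>s(Z)-\dim(S(\cA)\cap S(Z)).
  \end{equation}

  \medskip\noindent
  {\bf Claim 1: the sum $\sum_{A\in\cA}U(A)$ is direct, and every
  $\cB\subseteq\cA$ with $|\cB|\geq2$ satisfies~\eqref{e:weak}.}
  It suffices to show that $\sum_{A\in\cB}U^k(A)\neq U^k(Z)$ for all such $\cB$
  and all $k\in[D]$, where $Z=V(\cB)$. Indeed, the sum $\sum_{A\in\cA}U^k(A)$
  is then direct by Lemma~\ref{l:direct}, and comparing dimensions gives
  $\sum_{A\in\cB}(|A|-d)<|Z|-d$, which is~\eqref{e:weak}. (The argument below
  is a variant of the fact that affine rigidity implies rigidity;
  compare~\cite{GGLT13}.)

  Assume that equality holds for some $k$. By symmetry of the indeterminates it
  holds for all $k$. The coordinate projection
  $S(Z)\to\F^{K(Z)\setminus E(\cA)}$ vanishes on $S(\cA)\cap S(Z)$, so it is
  not onto by~\eqref{e:merge}. Consequently, there is a nonzero quadratic form
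  \[
    c(u)=\sum_{ij\in K(Z)\setminus E(\cA)}c_{ij}u(i)u(j)
  \]
  on $\F^Z$ which vanishes on $U(Z)$. As $U(Z)$ is defined by the linear forms
  $u\cdot p^k$, we can write $c(u)=\sum_{k\in[D]}(u\cdot p^k)f_k(u)$ with
  linear forms $f_k$ on $\F^Z$.

  Let $A\in\cB$. The form $c$ vanishes on all vectors supported on $A$. For
  $u\in U^k(A)$ this gives $(u\cdot p^k)f_k(u)=0$. The first factor is not
  identically zero on $U^k(A)$, so the second one is. Hence $f_k$ vanishes on
  $\sum_{A\in\cB}U^k(A)=U^k(Z)$, and thus it is a linear combination of the
  forms $u\cdot p^l$. It follows that $c(u)$ depends only on $\sum_iu(i)p_i$.
  Every value of this sum is attained by a vector supported on a single member
  of $\cB$. Therefore $c=0$, a contradiction.

  \medskip
  By Claim~1, Lemma~\ref{l:light} applies to every subfamily of $\cA$. Call a
  subfamily \emph{reachable} if it arises from $\cA$ by repeatedly deleting a
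  member which is light in the current family.

  \medskip\noindent
  {\bf Claim 2: every reachable $\cB$ with $|\cB|\geq2$
  satisfies~\eqref{e:sparse}.}
  Let $Z=V(\cB)$, and for $\cA'\subseteq\cA$ put
  \[
    g(\cA')=|E(\cA')\cap K(Z)|-\sum_{A\in\cA'}s(A\cap Z).
  \]
  By~\eqref{e:merge}, \eqref{e:s} and Lemma~\ref{l:decompose}(c), we have
  $g(\cA)<d|Z|-\binom D2$. By Lemma~\ref{l:light}(c), deleting a light member
  does not increase $g$. Hence
  \[
    |E(\cB)|-\sum_{A\in\cB}s(A)=g(\cB)<d|Z|-\binom D2.
  \]
  Let $e=\sum_{A\in\cB}\binom{|A|}2-|E(\cB)|$. Using~\eqref{e:s}, we rewrite
  the last inequality as
  \begin{equation}
  \label{e:flex}
    2d\,\ell(\cB)-2e<dD(|\cB|-1).
  \end{equation}
  For a shared vertex $i$ of $\cB$, let $\cB_i$ consist of the members of $\cB$
  containing $i$. An edge lying in exactly $t\geq1$ members contributes $t-1$
  to $e$. The total contribution of the edges at $i$ is
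  $\ell(\cB_i)-(|\cB_i|-1)$, while edges at other vertices contribute nothing.
  Applying~\eqref{e:weak} to each $\cB_i$, we get
  \[
    2e\leq\sum_{i\text{ shared}}\big((d-1)(|\cB_i|-1)-1\big)
    =(d-1)\ell(\cB)-h(\cB).
  \]
  Together with~\eqref{e:flex}, this gives~\eqref{e:sparse}.

  \medskip\noindent
  {\bf Claim 3: every $\cB\subseteq\cA$ with $|\cB|\geq2$
  satisfies~\eqref{e:sparse}.}
  Starting from $\cA$, delete light members outside $\cB$ for as long as
  possible. We arrive at a reachable family $\cB'\supseteq\cB$ in which every
  member outside $\cB$ has weight at least $dD$. By Claim~2
  and~\eqref{e:weights},
  \[
    \sum_{A\in\cB}\wt_\cB(A)\leq\sum_{A\in\cB}\wt_{\cB'}(A)
    <dD(|\cB'|-1)-dD(|\cB'|-|\cB|)=dD(|\cB|-1).
  \]
  By~\eqref{e:weights} again, this is~\eqref{e:sparse}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:common}]
  The inclusion $\supseteq$ is clear. We prove the other inclusion by induction
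  on $|\cB|$, the case $\cB=\emptyset$ being trivial. Let $B$ be light in $\cB$
  and let $Y=\partial_\cB B$. By Lemma~\ref{l:light}(a), we have
  $|Y|\leq D+2$.

  Let $\Omega\in S(\cA)\cap S(\cB)$ and let $W$ be its column space. By
  Lemma~\ref{l:direct}, we may apply Lemma~\ref{l:decompose} to both families.
  We use the notation $W_A$, $W_\cJ$ and $\pi_A$ for the decomposition along
  $\cA$. From the decomposition along $\cB$ we only need the projection
  belonging to $B$, which we denote by $\tau$. Let $\varepsilon_i=1$ for
  $i\in B$ and $\varepsilon_i=0$ otherwise. By Lemma~\ref{l:decompose}(b),
  \begin{equation}
  \label{e:tau}
    (\tau w)(i)=\varepsilon_iw(i)\qquad
    \text{for all $w\in W$ and $i\notin Y$.}
  \end{equation}

  It is enough to show that $\tau$ commutes with every $\pi_A$. In that case
  $\pi_A\tau$ is self-adjoint and its image lies in $U(A\cap B)$, so
  $\pi_A\tau\Omega\in S(A\cap B)$. Thus $\tau\Omega=\sum_A\pi_A\tau\Omega$ has
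  the required form. The remainder $\Omega-\tau\Omega$ then lies in
  $S(\cA)\cap S(\cB\setminus\{B\})$, and induction applies to it.

  Define a graph on $\cA$ by joining distinct members $A$ and $A'$ if
  $\pi_{A'}\tau\pi_A\neq0$. This relation is symmetric, as we see by taking
  adjoints. We have to show that the graph has no edges. For a contradiction,
  let $\cJ$ be a connected component with at least two members. Note that
  $W_\cJ$ is invariant under $\tau$, and the form is nondegenerate on it. For
  nonempty $\cI\subseteq\cJ$ we put
  \[
    \kappa(\cI)=D(|\cI|-1)-\ell(\cI),\qquad
    \psi(\cI)=|Y\cap V(\cI)|-\kappa(\cI).
  \]

  \medskip\noindent
  {\bf Claim 1: every nonempty $\cI\subsetneq\cJ$ satisfies
  $\psi(\cI)\leq D+1-\kappa(\cJ)$.}
  Since $\cJ$ is connected, there is $w\in W_\cI$ with $\tau w\notin W_\cI$.
  Let $\cN$ be the nonempty set of those $A\in\cJ\setminus\cI$ for which
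  $u_A=\pi_A\tau w$ is nonzero. These vectors are linearly independent, so the
  vectors $x_i=(u_A(i))_{A\in\cN}$ span $\F^\cN$. They satisfy
  $\sum_ix_i\otimes p_i=0$ because $u_A\in U(A)$.

  If $i\notin Y\cup V(\cI)$, then all vectors of $W_\cI$ vanish at $i$, and so
  does $\tau w$ by~\eqref{e:tau}. Thus the coordinates of $x_i$ sum to $0$. Let
  $H_i\subseteq\F^\cN$ consist of the vectors which are supported on the
  members containing $i$ and which, if $i\notin Y\cup V(\cI)$, have coordinate
  sum $0$. Lemma~\ref{l:derive} with $R=[D]$ gives
  \[
    \ell(\cN)+|V(\cN)\cap(Y\cup V(\cI))|=\sum_i\dim H_i>D|\cN|.
  \]
  Since $\ell(\cI\cup\cN)=\ell(\cI)+\ell(\cN)+|V(\cI)\cap V(\cN)|$, this says
  that $\psi(\cI\cup\cN)>\psi(\cI)$. We repeat the argument until we reach
  $\cJ$, and we obtain $\psi(\cI)\leq\psi(\cJ)-1\leq|Y|-1-\kappa(\cJ)$. The
  claim follows.

  \medskip\noindent
  {\bf Claim 2: for every $A\in\cA$, all eigenvalues of $\pi_A\tau$ are
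  constant.}
  Fix $k\in[D]$, and let $\F_k$ be the field generated over $\Q$ by the
  indeterminates $p_{i,l}$ with $l\neq k$. The spaces $U^k(A')$, $A'\in\cA$,
  are defined over $\F_k$, and their sum is direct by Lemma~\ref{l:direct}.
  Hence some $n\times n$ matrix over $\F_k$ acts as the identity on $U^k(A)$
  and as zero on the other spaces $U^k(A')$. Since $W_{A'}\subseteq U^k(A')$
  for all $A'$, this matrix acts on $W$ as $\pi_A$. The same argument for $\cB$
  gives a matrix over $\F_k$ acting on $W$ as $\tau$.

  An eigenvalue $\lambda$ of $\pi_A\tau$ is an eigenvalue of the product of
  these two matrices. So $\lambda$ is algebraic over $\F_k$, and
  $\delta_{j,k}\lambda=0$ for all $j$. This holds for every $k$.

  \medskip\noindent
  {\bf Claim 3: for every $A\in\cJ$ there is a nonempty
  $\cN\subseteq\cJ\setminus\{A\}$ such that}
  \begin{equation}
  \label{e:key}
    |\partial_\cJ A\setminus Y|+\psi(\{A\})+\psi(\cN)\geq2D+1.
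  \end{equation}
  As $A$ has a neighbour in $\cJ$, the projections $\pi_A$ and $\tau$ do not
  commute on $W_\cJ$. Let $Q$ be the plane given by Lemma~\ref{l:plane} applied
  to $W_\cJ$. Choose a basis $u,u'$ of $Q$ with $\pi_Au=u$ and $\pi_Au'=0$. On
  $Q$ the projection $\tau$ has trace $1$ and determinant $0$, so
  \[
    \tau u=\lambda u+\alpha u',\qquad
    \tau u'=\beta u+(1-\lambda)u',\qquad
    \alpha\beta=\lambda(1-\lambda)
  \]
  for some $\lambda,\alpha,\beta\in\F$. We have $\pi_A\tau u=\lambda u$, so
  $\lambda$ is constant by Claim~2. By rescaling $u'$ we arrange that either
  $\alpha=1$, or $\alpha=0$ and $\beta\in\{0,1\}$. Then $\alpha$ and $\beta$
  are constant as well.

  For each vertex $i$ we define a constant subspace $P_i\subseteq\F^2$
  containing $(u(i),u'(i))^T$.
  \begin{itemize}
    \item For $i\in Y$ we take $P_i=\F^2$.
    \item For $i\in\partial_\cJ A\setminus Y$ we take the
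      $\varepsilon_i$-eigenspace of the matrix
      $\left(\begin{smallmatrix}\lambda&\alpha\\
      \beta&1-\lambda\end{smallmatrix}\right)$. It is a line, and it contains
      $(u(i),u'(i))^T$ by~\eqref{e:tau}.
    \item For all other $i$ we take $P_i=0$. By~\eqref{e:tau} and
      Lemma~\ref{l:decompose}(b), each of $\pi_A$ and $\tau$ multiplies the
      $i$-th coordinate of the vectors of $W_\cJ$ by a fixed scalar. Hence this
      coordinate vanishes on $(\pi_A\tau-\tau\pi_A)W_\cJ$, which contains $Q$.
  \end{itemize}

  Let $\cN$ be the set of those $A'\in\cJ$ for which $u_{A'}=\pi_{A'}u'$ is
  nonzero. It is nonempty and does not contain $A$. Put $u_A=u$ and
  $H=\F^{\cN\cup\{A\}}$, and define
  \[
    \theta\colon H\to\F^2,\qquad
    \theta(x)=\Big(x_A,\sum_{A'\in\cN}x_{A'}\Big)^T.
  \]
  Let $H_i$ consist of those $x\in H$ which are supported on the members
  containing $i$ and satisfy $\theta(x)\in P_i$. These subspaces are constant.
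  The vectors $x_i=(u_{A'}(i))_{A'\in\cN\cup\{A\}}$ lie in $H_i$, they span
  $H$, and $\sum_ix_i\otimes p_i=0$.

  The dimensions of the spaces $H_i\cap\ker\theta$ sum to $\ell(\cN)$. The
  dimensions of the spaces $\theta(H_i)$ sum to at most
  $|Y\cap A|+|Y\cap V(\cN)|$ over $i\in Y$, and to at most
  $|\partial_\cJ A\setminus Y|$ over $i\notin Y$. Lemma~\ref{l:derive} with
  $R=[D]$ now gives
  \[
    \ell(\cN)+|Y\cap A|+|Y\cap V(\cN)|+|\partial_\cJ A\setminus Y|
    \geq D(|\cN|+1)+1,
  \]
  and this is~\eqref{e:key}.

  \medskip
  We can now reach the contradiction. First assume that $\cJ=\{A,A'\}$. Then
  $\cN=\{A'\}$ and $\partial_\cJ A=A\cap A'$, so the left-hand side
  of~\eqref{e:key} equals
  \[
    |(A\cap A')\setminus Y|+|Y\cap A|+|Y\cap A'|
    \leq|A\cap A'|+|Y|\leq(D-2)+(D+2)=2D.
  \]
  This contradicts Claim~3.

  Now assume that $|\cJ|\geq3$, and write $\kappa=\kappa(\cJ)$.
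  By~\eqref{e:weak} we have $\kappa>|\cJ|-1$, and so $\kappa\geq3$. Claims~1
  and~3 give
  \[
    |\partial_\cJ A|\geq2D+1-2(D+1-\kappa)=2\kappa-1
  \]
  for every $A\in\cJ$. On the other hand, inequality~\eqref{e:sparse} for $\cJ$
  can be written as $\ell(\cJ)+h(\cJ)<d\kappa$. Therefore
  \[
    3(2\kappa-1)\leq\sum_{A\in\cJ}|\partial_\cJ A|
    =\ell(\cJ)+h(\cJ)<d\kappa\leq5\kappa.
  \]
  This gives $\kappa<3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:formula}]
  By Propositions~\ref{p:optimal} and~\ref{p:common}, the set $\cL$ is
  compatible. Lemma~\ref{l:intersection} shows that $\cM^d_n$ is a matroid with
  rank function $\rho$. By Proposition~\ref{p:optimal} and
  Lemmas~\ref{l:direct} and~\ref{l:decompose}(c),
  \begin{equation}
  \label{e:final}
    \rho(F)=\min\Big\{|F\cup E(\cA)|-\sum_{A\in\cA}s(A)\colon
    \cA\text{ is sparse}\Big\},
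  \end{equation}
  which is the formula in Theorem~\ref{t:formula}.

  \medskip\noindent
  {\bf Claim: $\cM^d_n$ is an abstract $d$-rigidity matroid.}
  Let $|A|=d+2$. The set $K(A)$ is dependent, as it does not belong to
  $\cU_{S(A)}$. A proper subset $F$ of $K(A)$ supports no nonzero stress. Hence
  every $L\in\cL$ projects injectively to the coordinates in
  $\supp L\setminus F$, and so $F\in\cU_L$. Thus $K(A)$ is a circuit. Since
  $S([n])$ is the largest member of $\cL$, we also have
  $\rho(E)=\binom n2-s([n])=dn-\binom{d+1}2$.

  \medskip\noindent
  {\bf Claim: $\rho=\val_{K_{d+2}}$.}
  The previous claim and Lemma~\ref{l:val} give $\rho\leq\val_{K_{d+2}}$. The
  reverse inequality follows from~\eqref{e:final} and Lemma~\ref{l:sequence}.

  \medskip
  Finally, let $M$ be any $K_{d+2}$-matroid on $E$. By Lemma~\ref{l:val}, we
  have $\rk_M\leq\val_{K_{d+2}}=\rho$, and so $M\subseteq\cM^d_n$. Therefore
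  $\cM^d_n$ is the unique maximal $K_{d+2}$-matroid, and also the unique
  maximal abstract $d$-rigidity matroid.
\end{proof}

\section{Questions}
\label{s:questions}

\paragraph{The cofactor matroid.}
Theorem~\ref{t:main} implies that $\cC^d_n\subseteq\cM^d_n$ for $d\leq5$. In
these dimensions, Whiteley's conjecture is now equivalent to a statement about
the cofactor matroid alone.

\begin{question}
  Let $d\in\{4,5\}$. Is the rank function of $\cC^d_n$ given by the formula in
  Theorem~\ref{t:formula}?
\end{question}

\paragraph{Higher dimensions.}
The set system $\cM^d_n$ is defined for every $d$. The assumption $d\leq5$
enters only in Lemma~\ref{l:light} and in the last inequality in the proof of
Proposition~\ref{p:common}. These numerical estimates fail for $d=6$. However,
Claim~1 in the proof of Proposition~\ref{p:optimal} holds for all $d$.

\begin{question}
  Let $d\geq6$. Does the conclusion of Proposition~\ref{p:common} hold for any
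  two families in which all subfamilies with at least two members
  satisfy~\eqref{e:weak}?
\end{question}

By Lemma~\ref{l:intersection}, a positive answer would make $\cM^d_n$ an
abstract $d$-rigidity matroid in every dimension. Unique maximality would need
a further argument, since Lemma~\ref{l:sequence} also relies on
Lemma~\ref{l:light}.

\paragraph{The bipartite analogue.}
Tyomkyn~\cite{Tyo26} showed that the generic $(2,2)$-birigidity matroid is not
always a maximal $K_{3,3}$-matroid on $K_{m,n}$. As he notes, his construction
does not exclude another candidate. This resembles the situation for $\cR^4_n$,
and the intersection from Section~\ref{s:intersect} can be formed with complete
bipartite graphs in place of cliques.

\begin{question}
  Is there a unique maximal $K_{3,3}$-matroid on the edges of $K_{m,n}$ for all
  $m,n\geq3$?
\end{question}

\begin{thebibliography}{GGLT13}

\bibitem[BT26]{BT26}
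D.~Bulavka and M.~Tancer.
\newblock Maximal matroids and counterexamples.
\newblock {\em arXiv preprint arXiv:2606.14663}, 2026.

\bibitem[CJT22a]{CJT1}
K.~Clinch, B.~Jackson, and S.~Tanigawa.
\newblock Abstract 3-rigidity and bivariate $C^1_2$-splines I: Whiteley's
  maximality conjecture.
\newblock {\em Discrete Anal.}, Paper No.~2, 2022.

\bibitem[CJT22b]{CJT2}
K.~Clinch, B.~Jackson, and S.~Tanigawa.
\newblock Abstract 3-rigidity and bivariate $C^1_2$-splines II: Combinatorial
  characterization.
\newblock {\em Discrete Anal.}, Paper No.~3, 2022.

\bibitem[Con05]{Con05}
R.~Connelly.
\newblock Generic global rigidity.
\newblock {\em Discrete Comput. Geom.}, 33(4):549--563, 2005.

\bibitem[DV26]{DV26}
S.~Dewar and J.~Vermant.
\newblock Constructing pathological symmetric abstract rigidity matroids.
\newblock {\em arXiv preprint arXiv:2610.12036}, 2026.

\bibitem[GGLT13]{GGLT13}
S.~J. Gortler, C.~Gotsman, L.~Liu, and D.~P. Thurston.
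\newblock On affine rigidity.
\newblock {\em J. Comput. Geom.}, 4(1):160--181, 2013.

\bibitem[Gra91]{Gra91}
J.~E. Graver.
\newblock Rigidity matroids.
\newblock {\em SIAM J. Discrete Math.}, 4(3):355--368, 1991.

\bibitem[GSS93]{GSS93}
J.~Graver, B.~Servatius, and H.~Servatius.
\newblock {\em Combinatorial rigidity}.
\newblock Amer. Math. Soc., Providence, RI, 1993.

\bibitem[Hal69]{Hal69}
P.~R. Halmos.
\newblock Two subspaces.
\newblock {\em Trans. Amer. Math. Soc.}, 144:381--389, 1969.

\bibitem[JJV26]{JJV26}
B.~Jackson, T.~Jord\'an, and S.~Vill\'anyi.
\newblock Rank contributions of vertices in rigidity matroids of clique covered
  graphs.
\newblock {\em arXiv preprint arXiv:2607.26266}, 2026.

\bibitem[JT24]{JT24}
B.~Jackson and S.~Tanigawa.
\newblock Maximal matroids in weak order posets.
\newblock {\em J. Combin. Theory Ser. B}, 165:20--46, 2024.

\bibitem[JT25]{JT25}
B.~Jackson and S.~Tanigawa.
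\newblock Symmetric tensor matroids, dual rigidity matroids, and the maximality
  conjecture.
\newblock {\em arXiv preprint arXiv:2503.14780}, 2025.

\bibitem[Ngu10]{Ngu10}
V.-H. Nguyen.
\newblock On abstract rigidity matroids.
\newblock {\em SIAM J. Discrete Math.}, 24(2):363--369, 2010.

\bibitem[SV19]{SV19}
M.~Sitharam and A.~Vince.
\newblock The maximum matroid of a graph.
\newblock {\em arXiv preprint arXiv:1910.05390}, 2019.

\bibitem[Tyo26]{Tyo26}
M.~Tyomkyn.
\newblock Generic tensor products are not maximal.
\newblock {\em arXiv preprint arXiv:2610.37616}, 2026.

\bibitem[Whi89]{Whi89}
W.~Whiteley.
\newblock A matroid on hypergraphs, with applications in scene analysis and
  geometry.
\newblock {\em Discrete Comput. Geom.}, 4(1):75--95, 1989.

\bibitem[Whi96]{Whi96}
W.~Whiteley.
\newblock Some matroids from discrete applied geometry.
\newblock In {\em Matroid theory (Seattle, WA, 1995)}, volume 197 of {\em
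  Contemp. Math.}, pages 171--311. Amer. Math. Soc., Providence, RI, 1996.

\end{thebibliography}

\appendix

\section*{An invariant plane for two projections}

\begin{proof}[Proof of Lemma~\ref{l:plane}]
  Put $\gamma=\pi\tau-\tau\pi$ and $\eta=(\pi-\tau)^2$. Expanding with
  $\pi^2=\pi$ and $\tau^2=\tau$, we find that $\eta$ commutes with $\pi$ and
  $\tau$, and that
  \[
    \pi\gamma=\gamma(1-\pi),\qquad
    \tau\gamma=\gamma(1-\tau),\qquad
    \gamma^2=\eta^2-\eta,\qquad
    \tau=\pi+(\eta+\gamma)(1-2\pi).
  \]
  By the first two identities, the image $P\neq0$ of $\gamma$ is invariant
  under $\pi$ and $\tau$, and $\gamma$ maps each of the two eigenspaces of
  $\pi$ into the other.

  First assume that $\gamma$ does not vanish on $P$. Since $\F$ is
  algebraically closed, $\gamma$ is nonzero on the generalized eigenspace
  $P_\mu\subseteq P$ of $\eta$ for some eigenvalue $\mu$. This space is
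  invariant under $\pi$ and $\tau$. We look for a common eigenvector
  $x\in P_\mu$ of $\pi$ and $\eta$ with $\gamma x\neq0$.

  If $\mu\notin\{0,1\}$, then any common eigenvector works, because
  $\gamma^2x=(\mu^2-\mu)x\neq0$. If $\mu\in\{0,1\}$, then $\gamma$ is nilpotent
  on $P_\mu$. We start with an eigenvector of $\pi$ in $P_\mu$ outside
  $\ker\gamma$, and we apply a suitable power of $\gamma$ to obtain an
  eigenvector $x$ of $\pi$ with $\gamma x\neq0$ and $\gamma^2x=0$. Then
  $\eta(\eta-1)x=0$. One of the two factors is $\eta-\mu$, and the other is
  invertible on $P_\mu$. Hence $\eta x=\mu x$.

  The vectors $x$ and $\gamma x$ are eigenvectors of $\pi$ with different
  eigenvalues. Their span is invariant under $\pi$, $\eta$ and $\gamma$, and
  hence under $\tau$ by the last identity. As $\gamma$ is nonzero on this
  plane, neither projection acts on it as a scalar. So both have rank one.

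  Now assume that $\gamma$ vanishes on $P$. Then $\pi$ and $\tau$ commute on
  $P$, and $P$ has a basis of common eigenvectors. Since $\gamma$ is
  skew-adjoint, the formula
  $\omega(\gamma v,\gamma w)=\langle v,\gamma w\rangle$ defines a nondegenerate
  bilinear form on $P$. The first two identities and self-adjointness give
  \[
    \omega(\pi x,y)=\omega(x,(1-\pi)y),\qquad
    \omega(\tau x,y)=\omega(x,(1-\tau)y)
  \]
  for $x,y\in P$. Choose common eigenvectors $x,y\in P$ with
  $\omega(x,y)\neq0$. If $\pi$ and $\tau$ have eigenvalues $a$ and $b$ on $x$,
  then they have eigenvalues $1-a$ and $1-b$ on $y$. Thus $x$ and $y$ span the
  required plane.
\end{proof}

\end{document}
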